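# ON THE EXISTENCE OF INSTANTONS WITH PRESCRIBED BLOW-UP

Claude

*Autonomous unpublished manuscript*

**RÉSUMÉ :** Tout cycle effectif de codimension 2 d'une variété projective lisse complexe est le cycle de concentration d'une suite de connexions d'Hermite–Yang–Mills lisses. On peut aussi imposer la connexion limite, à un facteur direct près, lisse hors d'un fermé de codimension 5. Cette codimension est optimale.

**ABSTRACT:** Every effective cycle of codimension 2 on a complex projective manifold is the blow-up cycle of a sequence of smooth Hermitian Yang–Mills connections. The limiting connection can also be prescribed, up to a direct summand which is smooth outside a closed set of codimension 5. This codimension is optimal.

## I. Introduction

Let $X$ be a complex projective manifold of dimension $n\ge 2$ with a Hodge metric. By the work of Uhlenbeck and Tian [Ti], a sequence of Hermitian Yang–Mills (HYM) connections on a fixed bundle has a subsequence converging to an *ideal connection* $(E,Z)$. Here $E$ is a singular HYM connection, or equivalently [B&S] a polystable reflexive sheaf, and $Z$ is the effective cycle of codimension 2 along which the curvature concentrates. In the introduction of [Ti], Tian proposes going the other way and building connections from a given locus. This raises the converse problem: which cycles $Z$, and which pairs $(E,Z)$, actually occur?

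We show that **every effective cycle occurs**, whatever its singularities and multiplicities, with structure group $SU(r)$ for any $r\ge 2\lfloor n/2\rfloor$ (Theorem V.5). On a threefold, $SU(2)$ is therefore enough.

We then show that **every pair occurs after adding to $E$ a summand which is smooth outside codimension 5** (Theorem VII.2). For $n\le 4$, every ideal connection thus becomes a limit of smooth irreducible HYM connections once a smooth connection is added to it. On every $X$ of dimension at least 5 this last statement is false, and Corollary IV.2 gives an algebraic criterion for it to hold. Finally, in rank at least $n$ no summand is needed if extra bubbles are allowed (Theorem V.2).

On surfaces, bubbles at many general points are produced by Taubes' gluing [Ta]. They can also be produced algebraically, by passing to a subsheaf of finite colength and deforming it generically ([Ar], [H&L]); we use this technique in §V. In higher dimension, the gluing theorems of Brendle [Br] and Walpuski [W] require a smooth locus of multiplicity one, together with nondegenerate data of the kind described in [D&S]. Local degenerations on threefolds are studied by Y. Li [Li] and X. Chen [C]. We know of no earlier result covering an arbitrary cycle or an arbitrary singular connection when $n\ge 3$.

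The comparison theorem of Greb, Sibley, Toma and Wentworth [GSTW] turns the problem into one about flat families of sheaves, and it is our only analytic input. We first deform a sheaf representing $(E,Z)$, plus an auxiliary summand, to a vector bundle which may be very unstable. We then perform two general elementary transformations on the whole family. On the special fibre they affect only the auxiliary summand, and they make both this summand and the general fibre stable.

We do not classify the limits of a given rank when neither a summand nor extra bubbles are allowed. Projectivity is used throughout.

## II. Notation and preliminary lemmas

We fix a very ample line bundle $\mathcal O(1)$ on the connected manifold $X$ and a Kähler form in its class. Sheaves are coherent, and points are scheme-theoretic. Degree and stability are understood in the sense of Mumford. Stable sheaves are torsion free, and stability is open in flat families [M1].

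A *cycle* is an effective cycle of codimension 2, possibly zero. A sheaf $N$ supported in codimension $\ge2$ has a cycle $[N]$, given by its lengths at the points of codimension 2. For a torsion free sheaf $F$ we put
$$z(F)=[F^{**}/F].$$
A *family* is a sheaf $\mathcal F$ on $X\times T$, flat over a smooth connected affine curve $T$ with a base point $0$. We write $\mathcal F_t$ for its fibres, and also $t$ for a local parameter at $0$.

**DEFINITION 1.** — *(i) An ideal connection is a pair $(E,Z)$ consisting of a nonzero polystable reflexive sheaf and a cycle.*

*(ii) It is a* limit *if it is the Uhlenbeck limit, with blow-up cycle $Z$, of a sequence of smooth irreducible HYM connections with fixed determinant on a fixed hermitian bundle.*

*(iii) A torsion free sheaf $F$ is* smoothable *if there is a family $\mathcal F$, called a smoothing, with $\mathcal F_0=F$ and $\mathcal F_t$ locally free for $t\ne0$.*

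For a semistable sheaf $F$, let $\operatorname{gr}F$ be the graded sheaf of a Jordan–Hölder filtration with torsion free quotients, and put
$$\gamma(F)=\bigl((\operatorname{gr}F)^{**},\,z(\operatorname{gr}F)\bigr).$$
We use the following result ([GSTW], Theorem 1.2 and §1.4). Take the closure of the stable bundles of given topological type and determinant in the moduli space of slope semistable sheaves. Then $\gamma$ defines a continuous map from this closure onto the space of Uhlenbeck limits, extending the Donaldson–Uhlenbeck–Yau correspondence. The closure in the Gieseker moduli space also maps onto this space.

**PROPOSITION 2.** — *Let $(E,Z)$ be an ideal connection.*

*(i) Suppose that a sheaf $F$ with $F^{**}=E$ and $z(F)=Z$ has a smoothing with at least one stable fibre. Then $(E,Z)$ is a limit.*

*(ii) If $(E,Z)$ is a limit, there is a smoothable sheaf $F$ with $F^{**}=E$ and $z(F)=Z$.*

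*Proof.* (i) Intersecting $F$ with a Jordan–Hölder filtration of $E$ shows that $F$ is semistable and that $\gamma(F)=(E,Z)$. All but finitely many fibres of the smoothing are stable. After an étale base change and a twist by a family of line bundles trivial at $0$, the determinant is constant. The continuity of $\gamma$ gives the result.

(ii) By surjectivity, $(E,Z)=\gamma(F')$ for a point $F'$ of a Quot scheme lying in the closure of the locally free locus. The sheaf $F=\operatorname{gr}F'$ is a specialization of $F'$, so it also lies in the closure of the locally free locus of a suitable Quot scheme. A curve through $F$ meeting this locus gives a smoothing. ∎

The next lemma is the boundedness argument customary for elementary transformations (compare [M2] and [Hu&Le], §5.2).

**LEMMA 3.** — *Let $D$ be a prime divisor with generic point $\eta$, let $K$ be a torsion free sheaf, and let $J\subset K$ be a subsheaf with $J_\eta=K_\eta$. Fix $c\in\mathbf R$. For $m\gg0$, a general section $u$ of $J(m)$ satisfies*
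$$u(\eta)\notin S(m)\otimes k(\eta)$$
*for all saturated subsheaves $S\ne K$ of $K$ with $\deg S\ge c$.*

*Proof.* By Grothendieck's lemma ([Hu&Le], 1.7.9), these subsheaves are parametrized by a scheme $\Sigma$ of finite type which does not depend on $m$. Choose $m_0$ such that $J(m_0)$ is globally generated.

For each $S$, the subspace $S\otimes k(\eta)$ of $K\otimes k(\eta)$ is proper. Hence some section of $J(m_0)$ has nonzero image in $(K/S)(m_0)\otimes k(\eta)$. Multiply this section by sections of $\mathcal O(m-m_0)$. Since $\dim D\ge1$, these restrict to a space of dimension greater than $m-m_0$ on $D$. The sections $u$ with $u(\eta)\in S(m)\otimes k(\eta)$ therefore form a subspace of codimension greater than $m-m_0$.

The set of such pairs $(S,u)$ is constructible. For $m-m_0\ge\dim\Sigma$, it cannot dominate $H^0(J(m))$. ∎

*Remark.* We shall also apply the lemma to $K=H^*$, with $H$ torsion free. If $S\subset H$ is saturated and nonzero, its annihilator is a proper saturated subsheaf of $H^*$ of degree $\deg S-\deg H$. So for $m\gg0$, a general $v\in H^0(J(m))$ induces a nonzero map $S\to\mathcal O_D(m)$ for every such $S$ whose degree is at least a given bound.

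**COROLLARY 4** (Maruyama). — *For every $r\ge1$ and every line bundle $L$, there is a stable reflexive sheaf of rank $r$ and determinant $L$.*

*Proof.* Choose a prime divisor $D\in|L^{-1}(rk)|$, with $k\gg0$. Let $E$ be the kernel of the map $\mathcal O^r\to\mathcal O_D(m)$ given by the remark, with bound $-\deg D$. Then $\det E=\mathcal O(-D)$.

Let $S\subset E$ be nonzero, with saturation $\bar S$ in $\mathcal O^r$. Either $\deg\bar S<-\deg D$, or $\deg(\bar S\cap E)=\deg\bar S-\deg D$. Since $\deg\bar S\le0$, in both cases $\deg S\le-\deg D$. Hence $E$ is stable, and $E^{**}(k)$ is the required sheaf. ∎

## III. The construction

Let $f\in H^0(\mathcal O(e))$ define a smooth connected divisor $D$, with generic point $\eta$.

**DEFINITION 1.** — *Let $H$ be a sheaf on $X$ or on $X\times T$. For maps $v:H\to\mathcal O(a)$ and $u:\mathcal O(-b)\to H$, put*
$$H_v=\ker\bigl((v,f):H\oplus\mathcal O(a-e)\to\mathcal O(a)\bigr),$$
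$$H^u=\operatorname{coker}\bigl((u,f):\mathcal O(-b)\to H\oplus\mathcal O(e-b)\bigr).$$
*We call $v$* regular *if $(v,f)$ is surjective, and $u$* regular *if $(u,f)$ is locally split injective.*

In the regular case, $H_v\oplus\mathcal O$ and $H^u\oplus\mathcal O$ are locally isomorphic to $H\oplus\mathcal O$. Both operations then preserve local freeness, reflexivity and flatness over $T$, and they commute with restriction to fibres. Regularity is an open condition and is automatic off $D$.

**LEMMA 2.** — *Let $G$ be a vector bundle of rank $\ge n$.*

*(i) Suppose $H=H'\oplus G$ and $G^*\subset J\subset H^*$ on $X$. For $a\gg0$ and general $v\in H^0(J(a))$, the restriction $v|_G$ is regular.*

*(ii) Suppose $H=H'\oplus G$, on $X$ or on $X\times T$, and that $v|_G$ is regular. Then $v$ is regular, and the bundle $G_v$ is locally a direct summand of $H_v$.*

*(iii) Suppose $G\subset J\subset H$ on $X$, with $G$ locally a direct summand of $H$. For $b\gg0$, a general $u\in H^0(J(b))$ is regular. If $G\subset H$ is a fibre of a locally split inclusion of families, then every extension of a general $u$ to the family is regular along that fibre.*

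*Proof.* (i) The restriction $v|_G$ is a general section of the globally generated bundle $G^*(a)$. It has no zero on $D$, because $\dim D<n$.

(ii) Locally, choose a section $\sigma$ of the surjection $G\oplus\mathcal O(a-e)\to\mathcal O(a)$. Then $h'\mapsto(h',-\sigma v(h'))$ splits the projection $H_v\to H'$, whose kernel is $G_v$.

(iii) Cover $X$ by finitely many open sets $U$ carrying retractions $\rho:H\to G$. Take $b$ such that $G(b)$ is globally generated. For a closed point $x\in D\cap U$, the equation $\rho(u)(x)=0$ imposes at least $n$ conditions on $u$. So for general $u$, the section $\rho(u)$ has no zero on $D\cap U$, and $u$ is regular. In the relative case, use retractions defined on open subsets of $X\times T$. ∎

Given a slope $\mu$, we write $\delta(S)=\deg S-\mu\operatorname{rk}S$. This function is bounded above on the subsheaves of a fixed torsion free sheaf.

**PROPOSITION 3.** — *Let $H$ be a reflexive sheaf of slope $\mu$, and suppose that $\deg D>\delta(S)$ for all $S\subset H$. Let $v:H\to\mathcal O(a)$ and $u:\mathcal O(-b)\to H_v$ be regular, and assume:*

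*(V) the map $S\to\mathcal O_D(a)$ induced by $v$ is nonzero for every nonzero saturated $S\subset H$ with $\delta(S)\ge0$;*

*(U) $u(\eta)\notin S(b)\otimes k(\eta)$ for every saturated $S\subsetneq H_v$ with $\delta(S)\ge-\deg D$.*

*Then $P=(H_v)^u$ is a stable reflexive sheaf with the same rank and determinant as $H$.*

*Proof.* The sheaf $P$ is reflexive by regularity. Its rank and determinant follow from the exact sequences
$$0\to H_v\to H\to\mathcal O_D(a)\to0,\qquad 0\to H_v\to P\to\mathcal O_D(e-b)\to0.$$
At $\eta$, it is obtained from $H_v$ by adjoining $u/f$.

Let $S\subset H_v$ be nonzero, with saturation $\bar S$ in $H$. If $\delta(\bar S)<0$, then $\delta(S)<0$. If $\delta(\bar S)\ge0$, condition (V) gives
$$\delta(S)\le\delta(\bar S\cap H_v)=\delta(\bar S)-\deg D<0.$$
So $\delta$ is negative on every nonzero subsheaf of $H_v$.

Now let $S'\subset P$ be saturated, nonzero and proper. Put $S=S'\cap H_v$, a proper saturated subsheaf of $H_v$. If $S'=S$, then $\delta(S')<0$.

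Otherwise $S'/S$ is a nonzero subsheaf of $\mathcal O_D(e-b)$. Then $\delta(S')=\delta(S)+\deg D$, and $S'_\eta$ contains an element $h+u/f$ with $h\in(H_v)_\eta$. Thus $fh+u\in S_\eta$. By (U) we have $\delta(S)<-\deg D$, and again $\delta(S')<0$. ∎

Conditions (V) and (U) are provided by Lemma II.3 and the remark following it. Taking $H=B\oplus\mathcal O^n$, and choosing $e$, $v$, $u$ in this order, we obtain:

**COROLLARY 4.** — *For every reflexive sheaf $B$ there is a stable reflexive sheaf which is locally isomorphic to $B$ up to free summands.*

## IV. The general fibre is stable

We now carry out the construction in a family, leaving one summand of the special fibre untouched.

**PROPOSITION 1.** — *Let $E\ne0$ be a polystable reflexive sheaf, $B$ any reflexive sheaf, and $F$ a smoothable sheaf with $F^{**}=E\oplus B$. Then there is a stable reflexive sheaf $P$ with the same slope as $E$, locally free wherever $B$ is, such that $(E\oplus P,z(F))$ is a limit.*

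*Proof.* Let $\mu$ be the slope of $E$ and put $N=F^{**}/F$. Let $\mathcal F$ be a smoothing of $F$, and choose a second point $1\in T\setminus\{0\}$.

Choose a direct sum $G$ of at least $n$ line bundles such that $C=B\oplus G$ has rank $k\operatorname{rk}E$ and determinant $(\det E)^k$ for some $k$. Put $\mathcal H=\mathcal F\oplus G$. Then $C$ and the bundle $\mathcal H_1$ have slope $\mu$, and
$$0\to\mathcal H_0\to E\oplus C\to N\to0.\tag{1}$$
Choose $D$ such that $\deg D>\delta(S)$ for every subsheaf $S$ of $C$ or of $\mathcal H_1$.

*First transformation.* The natural map
$$(\mathcal H^*)_0\to(\mathcal H_0)^*=E^*\oplus C^*$$
is injective, and it is an isomorphism where $\mathcal H_0$ is locally free. Let $J$ be the intersection of its image with $C^*$. Then $J$ contains $G^*$ and coincides with $C^*$ at $\eta$.

For $a\gg0$, choose general sections
$$v_0\in H^0(J(a)),\qquad v_1\in H^0(\mathcal H_1^*(a)).$$
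By Lemmas II.3 and III.2, they satisfy (V) for $C$ and for $\mathcal H_1$ respectively, and their restrictions to $G$ are regular. Since $T$ is affine, Serre vanishing shows that for $a\gg0$ they are the restrictions of a single map $v:\mathcal H\to\mathcal O(a)$. Shrinking $T$ around $\{0,1\}$, we may assume that $v|_G$ is regular.

Put $\mathcal K=\mathcal H_v$. The map $v_0$ vanishes on $E$, so (1) and the snake lemma give
$$0\to\mathcal K_0\to E\oplus C_{v_0}\to N\to0.\tag{2}$$

*Second transformation.* Let $J'=\mathcal K_0\cap C_{v_0}$. It coincides with $C_{v_0}$ at $\eta$. It also contains the fibre at $0$ of $G_v$, a bundle of rank $\ge n$ which is locally a direct summand of $\mathcal K$.

For $b\gg0$, choose general sections
$$u_0\in H^0(J'(b)),\qquad u_1\in H^0(\mathcal K_1(b)).$$
By Lemma II.3 they satisfy (U) for $C_{v_0}$ and for $\mathcal K_1$. By Serre vanishing they come from a section $u$ of $\mathcal K(b)$. By Lemma III.2(iii), after shrinking $T$ around $\{0,1\}$, this section is regular.

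A local left inverse of $(u_0,f)$ on $\mathcal K_0\oplus\mathcal O(e-b)$ extends to the double dual. Hence $u_0$ is also regular as a section of $C_{v_0}(b)$.

*Conclusion.* Put
$$\mathcal G=\mathcal K^u,\qquad P=(C_{v_0})^{u_0}.$$
Then $\mathcal G$ is a family whose fibres over $T\setminus\{0\}$ are locally free, and $P$ is locally free wherever $B$ is. By Proposition III.3, both $P$ and $\mathcal G_1$ are stable of slope $\mu$. Since $u_0$ has no component in $E$, sequence (2) gives
$$0\to\mathcal G_0\to E\oplus P\to N\to0.$$
Thus $\mathcal G_0^{**}=E\oplus P$ is polystable and $z(\mathcal G_0)=z(F)$. Proposition II.2(i) applies. ∎

Together with Proposition II.2(ii), this shows that stability imposes no condition once a smooth summand is allowed.

**COROLLARY 2.** — *For an ideal connection $(E,Z)$, the following are equivalent:*

*(a) there is a polystable vector bundle $P$ with the slope of $E$ such that $(E\oplus P,Z)$ is a limit;*

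*(b) there are a vector bundle $B$ and a smoothable sheaf $F$ with $F^{**}=E\oplus B$ and $z(F)=Z$.*

## V. Prescribing the cycle

In this section the rank $r$ is fixed. Write $Z=\sum m_iZ_i$. Let $\xi_i$ be the generic point of $Z_i$, and let $x_i,y_i$ be regular parameters at $\xi_i$. Let $W$ be the subscheme without embedded points, supported on $Z$, whose ideal at $\xi_i$ is $(x_i,y_i^{m_i})$. Then $[\mathcal O_W]=Z$.

Suppose first that $r\ge n$, and fix a line bundle $L$. Let $\Omega_m\subset H^0(L(rm))^{r+1}$ be the open set of those $s$ which vanish in codimension $\ge2$. The sequences
$$0\to L^{-1}(-(r+1)m)\xrightarrow{\ s\ }\mathcal O(-m)^{r+1}\to F_s\to0$$
define a flat family, over $\Omega_m$, of torsion free sheaves of rank $r$ and determinant $L$.

The cycle $z(F_s)$ is the cycle of the zero scheme of $s$. Indeed, at a point of codimension 2,
$$\mathcal O/(s)\cong\mathcal Ext^1(F_s,\mathcal O)\cong\mathcal Ext^2(F_s^{**}/F_s,\mathcal O),$$
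and the last module has the same length as $F_s^{**}/F_s$.

**LEMMA 1.** — *(i) Let $F$ be torsion free of rank $r$ and determinant $L$. For $m\gg0$, a general map $\varphi:\mathcal O(-m)^{r+1}\to F$ is surjective outside codimension 2. Its image is $F_s$, where $s$ consists of the signed maximal minors of $\mathcal O(-m)^{r+1}\to F^{**}$.*

*(ii) For $m\gg0$, every $F_s$ with $s\in\Omega_m$ has a smoothing with a stable fibre.*

*Proof.* (i) Take $m$ such that $F(m)$ is globally generated. On the locally free locus of $F$, a general $\varphi$ drops rank in codimension $\ge2$. Its kernel is reflexive of rank one, hence a line bundle. Cramer's rule identifies its inclusion with $s$.

(ii) Apply (i) to the sheaf of Corollary II.4. It follows that $F_s$ is stable on a nonempty open subset of $\Omega_m$. As $r+1>n$, a general $s$ has no zero, so a general $F_s$ is also locally free. A general line through a given point of $\Omega_m$ provides the smoothing. ∎

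**THEOREM 2.** — *Let $(E,Z)$ be an ideal connection of rank $r\ge n$. There is a cycle $Z'$, having no component in common with $Z$, such that $(E,Z+Z')$ is a limit.*

*Proof.* Trivialize $E$ at each $\xi_i$. Let $F\subset E$ be the sheaf of sections whose germ at $\xi_i$ lies in $(x_i,y_i^{m_i})\oplus\mathcal O^{r-1}$ for each $i$. Then $F^{**}=E$ and $z(F)=Z$.

Each stalk $F_{\xi_i}$ has $r+1$ generators, so the general map $\varphi$ of Lemma 1 is surjective at the points $\xi_i$. Its image therefore has double dual $E$ and cycle $Z+Z'$, with $Z'$ as stated. Apply Lemma 1(ii) and Proposition II.2(i). ∎

**PROPOSITION 3.** — *For every cycle $Z$, every $r\ge n$ and every line bundle $L$, there is a stable reflexive sheaf $E$ of rank $r$ and determinant $L$ such that $(E,Z)$ is a limit.*

*Proof.* Take $m\gg0$ and consider
$$\Omega_m^W=\Omega_m\cap H^0(\mathcal I_W\otimes L(rm))^{r+1},$$
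an open subset of a vector space. A general element $s$ generates $\mathcal I_W$ at each $\xi_i$. Since $r+1\ge3$, it vanishes in codimension $\ge3$ off $W$. Hence $z(F_s)=Z$.

Let $E_0$ be the sheaf of Corollary II.4, and apply Lemma 1(i) to the stable sheaf $\mathcal I_WE_0$. The resulting minors lie in $\mathcal I_W$ at each $\xi_i$, so they vanish on $W$. Thus $\Omega_m^W$ contains a point whose sheaf is stable, and $F_s$ is stable for general $s\in\Omega_m^W$. Take $E=F_s^{**}$ and apply Lemma 1(ii) and Proposition II.2(i). ∎

In odd dimension the rank can be lowered by one. We use a symplectic monad of the type familiar from [ADHM].

**PROPOSITION 4.** — *If $n$ is odd, then for every cycle $Z$ there is a stable reflexive sheaf $E$ of rank $n-1$ and trivial determinant such that $(E,Z)$ is a limit.*

*Proof.* Let $\pi:X\to\mathbf P^n$ be a finite linear projection and let $M$ be a null correlation bundle on $\mathbf P^n$. It is symplectic of rank $n-1$, and stable [E]. The bundle $E_0=\pi^*M$ is polystable ([Hu&Le], §3.2). The dual of $\pi_*\mathcal O_X/\mathcal O$ is ample [La], so there is no nonzero map from the semistable bundle $\mathcal End\,M$, of slope zero, to $\pi_*\mathcal O_X/\mathcal O$. Hence $E_0$ is simple, and therefore stable.

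Let $V=\mathcal O^2\oplus E_0$, a symplectic bundle of rank $n+1$. For $s\in H^0(V(d))$ vanishing in codimension $\ge2$, let $R_s$ be the middle cohomology of the complex
$$\mathcal O(-d)\xrightarrow{\ s\ }V\xrightarrow{\ \langle s,\cdot\rangle\ }\mathcal O(d).$$
It is torsion free, being a subsheaf of $\operatorname{coker}s$, and it has trivial determinant.

Let $(s_t)_{t\in T}$ be a family of such sections. Let $\mathcal G$ and $\mathcal N$ be the middle and last cohomology sheaves of the corresponding complex on $X\times T$. The long exact sequences for multiplication by local parameters of $T$ show that $\mathcal G$ is flat over $T$ and that
$$0\to\mathcal G_0\to R_{s_0}\to\ker(t:\mathcal N\to\mathcal N)\to0.\tag{3}$$
The same holds at every point of $T$. In particular, $\mathcal G_t$ and $R_{s_t}$ agree outside codimension 2.

Take $d\gg0$. Choose $p,q\in H^0(\mathcal I_W(d))$, without common divisorial zero, which generate $\mathcal I_W$ at each $\xi_i$. Choose $w\in H^0(\mathcal I_W^2\otimes E_0(d))$ which vanishes identically on no component of $\{p=q=0\}$ other than the $Z_i$.

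By exactness of the Koszul complex, $R_{(p,q,0)}=E_0$. Applying openness of stability to the family $(p,q,tw)$, we find $\varepsilon\ne0$ such that $R_s$ is stable for $s=(p,q,\varepsilon w)$.

The only points of codimension 2 at which $s$ vanishes are the $\xi_i$. At such a point we can write $s=pe_1+qe_2$, where $e_1,e_2$ are congruent modulo $\mathcal I_W$ to the standard basis of $\mathcal O^2$. Then $\langle e_1,e_2\rangle$ is a unit, so the complex is the sum of the Koszul complex of $(p,q)$ and a free module in the middle degree. Thus $R_s$ is free at every point of codimension 2.

Finally, take $s_t=s+ts'$, where $s'$ is a nowhere vanishing section of $V(d)$. Such a section exists because $\operatorname{rk}V>n$. After shrinking $T$, the section $s_t$ has no zero for $t\ne0$. So $\mathcal G$ is a smoothing of the stable sheaf $\mathcal G_0$.

The stalk of $\mathcal N$ at $(\xi_i,0)$ has finite length. The kernel of $t$ on it therefore has the same length as the cokernel $\mathcal O_{W,\xi_i}$, namely $m_i$. By (3), $z(\mathcal G_0)=Z$. Take $E=\mathcal G_0^{**}$. ∎

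Propositions 3 and 4 give the converse of Tian's theorem for cycles.

**THEOREM 5.** — *Let $X$ be a projective manifold of dimension $n\ge2$ with a Hodge metric, and let $r\ge2\lfloor n/2\rfloor$. Every effective cycle of codimension 2 on $X$ is the blow-up cycle of a sequence of smooth irreducible HYM connections on some $SU(r)$-bundle.*

## VI. An obstruction in codimension 5

The following lemma is a Lefschetz-type argument in the manner of [G]. We write $H^i_x$ for local cohomology at a point $x$.

**LEMMA 1.** — *Let $F$ be smoothable and let $x$ be a point of codimension $c$. Suppose that $F$ is locally free on the punctured spectrum of $\mathcal O_{X,x}$. If $1\le i\le c-1$ and*
$$H^{i-1}_x(F)=H^{i+1}_x(F)=0,$$
*then $H^i_x(F)=0$.*

*Proof.* Let $\mathcal M$ be the stalk at $(x,0)$ of a smoothing. It is a module over a regular local ring of dimension $c+1$. It is locally free on the punctured spectrum: off $t=0$ by definition, and along $t=0$ by flatness. By local duality, its local cohomology modules $N^j$ have finite length for $j\le c$. Consider the exact sequence
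$$H^{i-1}_x(F)\to N^i\xrightarrow{\,t\,}N^i\to H^i_x(F)\to N^{i+1}\xrightarrow{\,t\,}N^{i+1}\to H^{i+1}_x(F).$$
The nilpotent endomorphism $t$ is injective on $N^i$ and surjective on $N^{i+1}$. Both modules vanish, and so does $H^i_x(F)$. ∎

**PROPOSITION 2.** — *Suppose $n\ge5$, and let $Y\subset X$ be an irreducible subvariety of codimension 5, with generic point $\xi$. There is a stable reflexive sheaf $E$, locally free off $Y$, such that no ideal connection $(E\oplus P,Z)$ with $P$ free at $\xi$ and $\xi\notin\operatorname{Supp}Z$ is a limit.*

*Proof.* Let $B$ be a third syzygy of $\mathcal O_Y$ in a resolution by vector bundles. It is reflexive, and locally free off $Y$. Let $E$ be the stable sheaf obtained from $B$ by Corollary III.4. Free modules at $\xi$ have no local cohomology in degrees $\le4$, so
$$H^2_\xi(E)=0,\qquad H^3_\xi(E)=k(\xi),\qquad H^4_\xi(E)=0.\tag{4}$$

Suppose that $(E\oplus P,Z)$ is a limit. Proposition II.2(ii) gives a smoothable $F\subset E\oplus P$ whose quotient $N$ has cycle $Z$.

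We claim that $N_\xi$ has finite length. Otherwise, let $x\ne\xi$ be a generic point of $\operatorname{Supp}N$ specializing to $\xi$. The sheaf $E\oplus P$ is free at $x$. The codimension of $x$ is at least 3, because $\xi\notin\operatorname{Supp}Z$. Therefore
$$H^0_x(F)=H^2_x(F)=0,\qquad H^1_x(F)=N_x\ne0,$$
which contradicts Lemma 1.

It follows that $F$ is locally free on the punctured spectrum at $\xi$, and that $H^j_\xi(F)=H^j_\xi(E)$ for $2\le j\le4$. Now (4) contradicts Lemma 1 with $i=3$. ∎

## VII. Prescribing the whole limit

It remains to show that there is no obstruction in codimension at most 4. We kill an $\mathcal Ext^1$ by an extension, as in Serre's construction and in the approximations of [Au&B].

**LEMMA 1.** — *Let $F$ be a torsion free sheaf. There is a smoothable sheaf $F^\sharp$ with*
$$(F^\sharp)^{**}=F^{**}\oplus B,\qquad z(F^\sharp)=z(F),$$
*where the reflexive sheaf $B$ is free at every point of codimension $\le4$ and at every point where $F$ has projective dimension $\le1$.*

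*Proof.* For $m\gg0$, the sheaf $\mathcal Ext^1(F,\mathcal O(m))$ is globally generated and $H^2(F^*(m))=0$. It is therefore generated by finitely many classes in $\operatorname{Ext}^1(F,\mathcal O(m))$. These classes define an extension
$$0\to A\to K\to F\to0,\qquad A=\mathcal O(m)^{\oplus k},$$
in which $K$ is torsion free and $\mathcal Ext^1(K,\mathcal O)=0$.

Where $F$ has projective dimension $\le1$, so does $K$, and the vanishing of $\mathcal Ext^1(K,\mathcal O)$ forces $K$ to be free. This applies in particular at all points of codimension $\le2$.

Choose an exact sequence $0\to R\to V^*\to K^*\to0$ with $V$ a vector bundle. Its dual gives a filtration
$$A\subset K^{**}\subset V.$$
The quotient $Q=V/K^{**}$ is a subsheaf of $R^*$, and equals $R^*$ wherever $K$ is locally free. Hence $Q$ is torsion free, $Q^{**}=R^*$, and $z(Q)=0$.

The subsheaf $A$ is reflexive and is saturated in $K^{**}$ outside codimension 3. It is therefore saturated everywhere. So $F'=K^{**}/A$ is torsion free and agrees with $F$ outside codimension 3.

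The Rees construction deforms the graded sheaf
$$F^\sharp=A\oplus F'\oplus Q$$
to the vector bundle $V$. Thus $F^\sharp$ is smoothable, it has cycle $z(F)$, and its double dual is $F^{**}\oplus B$ with $B=A\oplus R^*$.

The sheaf $B$ is free wherever $K^*$ has projective dimension $\le1$. This includes the points where $K$ is free. It remains to check a point of codimension $c\le4$. Take a free resolution $L_\bullet$ of $K$ there. Since $\mathcal Ext^1(K,\mathcal O)=0$, the sequence
$$0\to K^*\to L_0^*\to L_1^*\to L_2^*$$
is exact. So $K^*$ is a third syzygy, and its projective dimension is at most $\max(0,c-3)\le1$. ∎

**THEOREM 2.** — *Let $X$ be a projective manifold of dimension $n\ge2$ with a Hodge metric.*

*(i) For every ideal connection $(E,Z)$ there is a stable reflexive sheaf $P$ with the slope of $E$, locally free outside a closed set of codimension $\ge5$, such that $(E\oplus P,Z)$ is an Uhlenbeck limit of smooth irreducible HYM connections.*

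*(ii) The sheaf $P$ can be taken to be a vector bundle if $n\le4$. The same holds in any dimension if $E$ has projective dimension $\le1$ and the components of $Z$ are Cohen–Macaulay.*

*(iii) On every $X$ of dimension $n\ge5$, assertion (i) becomes false if 5 is replaced by 6, already for $Z=0$.*

*Proof.* Write $Z=\sum m_iZ_i$ and apply Lemma 1 to
$$F=E\oplus\bigoplus_i\mathcal I_{Z_i}^{\oplus m_i}.$$
We obtain a smoothable sheaf with cycle $Z$ and double dual $E\oplus\mathcal O^{\sum m_i}\oplus B$, where $B$ is free at all points of codimension $\le4$. Proposition IV.1 gives (i) and the first assertion of (ii).

Under the hypotheses of the second assertion, $F$ has projective dimension $\le1$ everywhere. Then $B$, and hence $P$, is locally free.

For (iii), a sheaf which is locally free outside codimension 6 is free at the point $\xi$ of Proposition VI.2, and that proposition applies. ∎

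*Remark.* By (ii), every cycle on a manifold of dimension at most 4 is the blow-up cycle of a sequence whose limiting connection is smooth. The same is true in any dimension for a cycle with Cohen–Macaulay components. For an arbitrary cycle in dimension at least 5, we do not know whether the singularities of the limit in codimension $\ge5$ can always be avoided.
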